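# The trade-off between centered colorings and weak coloring numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the $q$-centered chromatic number of a graph can be when its $r$th weak coloring number is at most $k$. Two upper bounds were known: $k$ for $r\ge 2^{q-1}$, and $2^{k^{1+o(1)}}$ for $r$ linear in $q$. We show that the answer in between is a staircase. For every positive integer $D$, every $\varepsilon>0$, and all large $q$, the maximum is $2^{k^{1/D+o(1)}}$ whenever $q^{D+\varepsilon}\le r\le q^{D+1-\varepsilon}$. In the whole range $2q\le r<2^{q-1}$ we determine the exponent within a constant factor. It follows that a polynomial bound exists if and only if $r\ge 2^{q-1}$. The same results hold for low treedepth and low treewidth colorings.

## 1. Introduction

Centered chromatic numbers and weak coloring numbers are two of the main tools in the theory of sparse graphs. Each family characterizes the classes of bounded expansion [8, 10], and their values govern the running times of many algorithms on these classes [4, 9]. Hodor, La, Micek, and Rambaud [5] recently determined both families within an $O(q)$-factor in every proper minor-closed class. They used one framework for both and obtained essentially the same bounds. This raises a basic question: what does a bound on the weak coloring numbers of an *arbitrary* graph imply for its centered colorings? We answer it in this paper.

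Let $G$ be a graph and let $q$ be a positive integer. A vertex coloring of $G$ is *$q$-centered* if every connected subgraph receives more than $q$ colors or has a vertex whose color is unique in it. The least number of colors in such a coloring is denoted by $\operatorname{cen}_q(G)$.

Let $\sigma$ be an ordering of $V(G)$ and let $r$ be a nonnegative integer. A vertex $y$ is *weakly $r$-reachable* from $x$ if $y$ is the smallest vertex of some $x$–$y$ path with at most $r$ edges. The set of all such $y$ is denoted by $\operatorname{WReach}_r[G,\sigma,x]$. The *$r$th weak coloring number*, introduced by Kierstead and Yang [6], is
$$\operatorname{wcol}_r(G)=\min_\sigma\max_x|\operatorname{WReach}_r[G,\sigma,x]|.$$
Our question asks for the growth of
$$F(q,r,k)=\sup\{\operatorname{cen}_q(G)\mid \operatorname{wcol}_r(G)\le k\}.$$

The function $F$ is nonincreasing in $r$. For $r<q$ and large $k$ it is infinite, as shown by complete graphs with every edge replaced by a path of length $q$. Zhu [10, Theorem 2.6] proved that
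$$F(q,r,k)\le k\qquad\text{for } r\ge 2^{q-1}.\tag{1}$$
(His convention for centered colorings shifts $q$ by one.) Recently, Li and Yang [7] showed that a linear radius suffices at the price of an exponential number of colors. Their argument gives
$$F(q,r,k)\le (q+2)^k\qquad\text{for } r\ge 2q;\tag{2}$$
see Lemma 3.2. They asked whether the dependence on $k$ can be improved. To our knowledge, no better upper bound was known for $2q\le r<2^{q-1}$, and a polynomial dependence on $k$ had not been ruled out.

Our main result gives the exact exponent for polynomial radii.

**Theorem 1.1.** *Let $D$ be a positive integer and let $0<\varepsilon<1/2$. There exists $q_0$ such that for all positive integers $q,r,k$ with $q\ge q_0$ and $q^{D+\varepsilon}\le r\le q^{D+1-\varepsilon}$,*
$$\left\lfloor 2^{k^{1/D}/(8q^4)}\right\rfloor\;\le\;F(q,r,k)\;\le\;(k+1)^{q^3k^{1/D}}.$$

Thus the exponential dependence in (2) persists until the radius is nearly quadratic in $q$. After that, the exponent drops to $1/2$, then to $1/3$, and so on.

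The next theorem covers all radii between (1) and (2). Throughout, $\log$ is the binary logarithm.

**Theorem 1.2.** *Let $q,r$ be positive integers with $2q\le r<2^{q-1}$, and let*
$$\kappa=\frac{\log(2q/\log r)}{\log r}.$$
*For all sufficiently large $k$,*
$$2^{k^{\kappa/5}}\le F(q,r,k)\le 2^{k^{130\kappa}}.$$

In particular, the radius in Zhu's theorem cannot be decreased even by one.

**Corollary 1.3.** *Let $q\ge3$ and $r\ge1$ be integers. There is a polynomial $f$ with $\operatorname{cen}_q(G)\le f(\operatorname{wcol}_r(G))$ for all graphs $G$ if and only if $r\ge2^{q-1}$.*

| Radius | $F(q,r,k)$ as $k\to\infty$ | Reference |
|---|---|---|
| $r<q$ | $\infty$ | |
| $q^{D+\varepsilon}\le r\le q^{D+1-\varepsilon}$, $q$ large | $2^{k^{1/D+o(1)}}$ | Theorem 1.1 |
| $2q\le r<2^{q-1}$ | $2^{k^{\Theta(\kappa)}}$ | Theorem 1.2 |
| $r\ge2^{q-1}$ | $k$ | [10] |

In a $q$-centered coloring, any $i\le q$ color classes induce a graph of treedepth at most $i$, and hence of treewidth less than $i$ [8]. These two weaker properties define *low treedepth* and *low treewidth* colorings. Our lower bounds produce $q$ color classes that contain a subdivision of an arbitrarily large complete graph. Therefore, the three statements above also hold for these colorings.

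Let us turn to graph classes. When weak coloring numbers grow exponentially, both (1) and (2) give a doubly exponential bound on $\operatorname{cen}_q$. This can be very wasteful: graphs of bounded degree may have exponential weak coloring numbers [3], and yet they satisfy $\operatorname{cen}_q(G)=O(q)$ [1]. Dubois, Joret, Perarnau, Pilipczuk, and Pitois [2] proved a lower bound of $2^{\Omega(\sqrt q)}$ in a class of polynomial expansion whose weak coloring numbers are also superpolynomial. We show that the second exponential is unavoidable in general.

**Theorem 1.4.** *There is a class $\mathcal C$ of graphs such that*
$$\max_{G\in\mathcal C}\operatorname{wcol}_r(G)\le2^{O(r)}\qquad\text{and}\qquad\max_{G\in\mathcal C}\operatorname{cen}_q(G)\ge2^{2^{\Omega(q^{1/3})}}.$$

Our results concern arbitrary graphs, and they do not narrow the $O(q)$ gap left in [5] for minor-closed classes. We also leave open the exact exponent when $r$ is close to a power of $q$.

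We briefly describe the proofs. In (2), every vertex writes down all the vertices that it weakly reaches. In our upper bound, it writes down only about $k^{1/D}$ of them, sampled at $D$ levels of resolution. On a long path, either the samples at the current level force many colors, or a subpath whose diameter is smaller by a factor of about $q$ has $k^{1/D}$ times as many commonly reachable vertices. The latter happens fewer than $D$ times. The lower bound realizes this obstruction by $D$ rounds of nesting.

Two ingredients come from earlier work. Describing a vertex by the smallest vertex in a ball around it is familiar from neighborhood covers [3, 4]. Repeating colors by the pigeonhole principle on many alternative paths appears in the lower bounds of [1, 2].

**Organization of the paper.** In Section 2, we state two general bounds and derive Theorems 1.1 and 1.2 and Corollary 1.3 from them. Section 3 contains notation and three simple lemmas. We prove the upper bound in Section 4, and the lower bound and Theorem 1.4 in Section 5.

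## 2. Proofs of Theorems 1.1 and 1.2 and Corollary 1.3

The following two statements are proved in Sections 4 and 5, respectively.

**Theorem 2.1.** *Let $a,h,D,J,q,k$ be positive integers with $q\le J(a^h-1)$, and let $b=(5a)^{h+1}$. For every integer $r\ge2(D+J)b^{D+J-1}$,*
$$F(q,r,k)\le(k+1)^{DJ^2b^2k^{1/D}}.$$

**Theorem 2.2.** *Let $m,D,q$ be positive integers such that $m$ is even and $(D+1)(m-1)<q$. For all positive integers $N,t$, there is a graph $G$ such that*

1. *$\operatorname{wcol}_r(G)\le(8q^4\ln(N+1))^D$ for every $r<m^{D+1}$; and*
2. *in every coloring of $G$ with at most $N$ colors, some subdivision of $K_t$ receives at most $q$ colors.*

A subdivision of $K_{q+1}$ has treewidth at least $q$, so for $t=q+1$ this graph has $\operatorname{cen}_q(G)>N$. Choose $N+1=\lfloor2^{k^{1/D}/(8q^4)}\rfloor$. Under the assumptions of Theorem 2.2, we obtain
$$F(q,r,k)\ge\left\lfloor2^{k^{1/D}/(8q^4)}\right\rfloor\qquad\text{for } r<m^{D+1}.\tag{3}$$
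This is trivial when the chosen $N$ is $0$.

*Proof of Theorem 1.1.* For the lower bound, let $m$ be the largest even integer with $m\le q/(D+1)$. For large $q$, we have $m^{D+1}>q^{D+1-\varepsilon}$, so (3) applies.

For the upper bound, let $J=1$, $h=\lceil3D/\varepsilon\rceil$, and $a=\lceil(q+1)^{1/h}\rceil$. Then $q\le a^h-1$ and $b=O_h(q^{1+1/h})$. For large $q$, we have $2(D+1)b^D\le q^{D+\varepsilon}$ and $Db^2\le q^3$, so Theorem 2.1 applies. $\square$

*Proof of Theorem 1.2.* Let $x=\log r$ and $y=\log(2q/x)$. Then $\kappa=y/x$ and $y>1$.

For the lower bound, we find admissible $m,D$ in (3) with $1/D\ge\kappa/4$. If $y\le4$, take $m=2$ and $D=\lfloor x\rfloor\le q-2$. If $y>4$, take $m=2^{\lfloor y\rfloor-2}\le q/(2x)$ and $D=\lfloor x/\log m\rfloor\ge1$. Then $(D+1)(m-1)<2xm\le q$ and $1/D\ge(y-3)/x\ge\kappa/4$. In both cases $r<m^{D+1}$.

For the upper bound, let $D=\lfloor x/(64y)\rfloor$. If $D=0$, then $130\kappa>2$ and (2) suffices. Otherwise, $x/(128y)\le D\le q$. Let $J=D$, $h=1$, and $a=\lceil q/D\rceil+1$. We have
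$$5a\le15q/D\le960\,y\,2^y\le2^{12y}.$$
The radius required by Theorem 2.1 is
$$4D(5a)^{4D-2}\le(5a)^{5D}\le2^{60Dy}\le r.$$
Since $1/D\le128\kappa$, the result follows. $\square$

*Proof of Corollary 1.3.* Use (1) when $r\ge2^{q-1}$. Otherwise, use (3) with $m=2$ and $D=q-2$. $\square$

## 3. Preliminaries

We write $[n]=\{1,\dots,n\}$. Graphs are finite, and the length of a walk is its number of edges.

Let $G$ be a graph with a fixed ordering $\sigma$. Inequalities, minima, and intervals of vertices refer to $\sigma$. We abbreviate $\operatorname{WReach}_\rho[G,\sigma,x]$ to $W_\rho(x)$.

For a vertex $\theta$, let $G_\theta$ be the subgraph induced by all vertices $u\ge\theta$, and let $d_\theta$ be the distance in $G_\theta$. Thus, $y\in W_\rho(x)$ if and only if $y\le x$ and $d_y(x,y)\le\rho$. The smallest vertex of a walk of length at most $\rho$ starting at $x$ belongs to $W_\rho(x)$.

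Suppose that $|W_r(x)|\le k$ for all $x$. Coloring greedily along $\sigma$, we obtain $\varphi\colon V(G)\to[k]$ with the following property: $\varphi(y)\ne\varphi(y')$ whenever $y$ and $y'$ are distinct and are joined by a walk of length at most $r$ whose smallest vertex is $y$ or $y'$. We call such a coloring *$r$-weak*.

For a path $Q$ and a vertex $\theta\le\min Q$, let
$$\operatorname{diam}_\theta(Q)=\max\{d_\theta(x,x')\mid x,x'\in V(Q)\}.$$
Both $d_\theta$ and $\operatorname{diam}_\theta$ are nondecreasing in $\theta$.

**Lemma 3.1.** *Let $\ell$ be a positive integer, let $Q$ be a path with $\operatorname{diam}_\theta(Q)\ge2\ell$, and let $z\in V(Q)$. There is a subpath $Q'$ of $Q$ such that $\operatorname{diam}_\theta(Q')\ge\ell$ and $d_\theta(z,x)\le\ell$ for all $x\in V(Q')$.*

*Proof.* Some vertex of $Q$ is at $d_\theta$-distance at least $\ell$ from $z$. Follow $Q$ from $z$ towards it, and stop at the first vertex at distance exactly $\ell$. $\square$

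The next lemma is a slightly sharper form of the bound of Li and Yang [7], with the same proof.

**Lemma 3.2.** *For all positive integers $q,k$, we have $F(q,2q,k)\le(q+2)^k$.*

*Proof.* Fix an ordering witnessing $\operatorname{wcol}_{2q}(G)\le k$ and a $2q$-weak coloring $\varphi$. Then $\varphi$ is injective on every $W_q(x)$. Color $x$ by the vector of length $k$ whose entry $\varphi(y)$ equals $d_y(x,y)$ for each $y\in W_q(x)$, and whose other entries are $\infty$.

Let $H$ be a connected subgraph and let $v=\min H$. If $d_v(x,v)>q$ for some $x\in V(H)$, then the entry $\varphi(v)$ takes all values $0,\dots,q$ on $H$. Otherwise, $v$ is the only vertex of $H$ for which this entry is $0$. $\square$

Let $\Sigma$ be a finite nonempty alphabet and let $f$ be a function on $\Sigma^K$. For a word $u$ of length at most $K$, let $f[u]$ be the set of values of $f$ on the words with prefix $u$.

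**Lemma 3.3.** *Let $m\ge2$ and $K\ge1$ be integers. Suppose that $f$ takes at most $M$ values and $K\ge m\ln M$. There is a word $u$ of length less than $K$ such that for all $\tau_1,\dots,\tau_m\in\Sigma$,*
$$f[u\tau_1]\cap\dots\cap f[u\tau_m]\ne\emptyset.$$

*Proof.* Suppose not. Then for every word $u$ of length less than $K$, some letter $\tau$ satisfies $|f[u\tau]|\le(1-1/m)|f[u]|$. Applying this $K$ times from the empty word gives $1\le(1-1/m)^KM<1$, a contradiction. $\square$

## 4. The upper bound

In this section, we prove Theorem 2.1. Fix parameters as in that theorem. Let $G$ be a graph with an ordering such that $|W_r(x)|\le k$ for all $x$, and let $\varphi\colon V(G)\to[k]$ be an $r$-weak coloring. Set
$$p=a^h,\qquad g=\lfloor k^{1/D}\rfloor+1,\qquad R=b^{D+J-1}.$$
Then $g^D>k$, $5p\le b$, and $r\ge2(D+J)R$. For $0\le i\le D$ and $0\le j\le J$, let
$$L_{i,j}=b^{D-1-i+j},\qquad\rho_{i,j}=2R(i+J-j),\qquad n_{i,j}=1+jp(g^i-1).$$

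### 4.1. The coloring

Let $x\in V(G)$, $0\le i<D$, and $j\in[J]$. List the vertices of $W_{\rho_{i,j}+R}(x)$ in decreasing order. Let $\Theta_{i,j}(x)$ consist of those in positions
$$g^i,\ 2g^i,\ 3g^i,\ \dots,\ 2Jpg\cdot g^i,$$
as far as these positions exist. We call them the *samples* of $x$.

Let $\Delta_{i,j}=\{\lambda,2\lambda,\dots,b\lambda\}$, where $\lambda=L_{i,j}/b$. For $\delta\in\Delta_{i,j}$, define
$$\Gamma_{i,j,\delta}(x)=\Big\{\varphi\big(\min\{y\in W_\delta(x)\mid y\ge\theta\}\big)\ \Big|\ \theta\in\Theta_{i,j}(x)\Big\}.$$
The minima exist because $x\in W_\delta(x)$ and $x\ge\theta$.

The color $\psi(x)$ is the tuple formed by $\varphi(x)$ and all the sets $\Gamma_{i,j,\delta}(x)$. There are $DJb$ such sets, and each has at most $2Jpg$ elements. Since $g\le2k^{1/D}$ and $5p\le b$, the number of colors is at most
$$k(k+1)^{2DJ^2bpg}\le(k+1)^{DJ^2b^2k^{1/D}}.\tag{4}$$

### 4.2. Paths of large diameter

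A path $P$ is *compact* if $\operatorname{diam}_{\min Q}(Q)\le R$ for every subpath $Q$ of $P$. For such a subpath $Q$, all $x,x'\in V(Q)$, and every vertex $y\le\min Q$, we have
$$y\in W_\rho(x)\ \Longrightarrow\ y\in W_{\rho+R}(x').\tag{5}$$

Let $Q$ be a compact path and let $\theta\le\min Q$ be a vertex of $G$. We say that $(\theta,Q)$ is an *$(i,j)$-pair* if

- (p1) $\operatorname{diam}_\theta(Q)\ge L_{i,j}$; and
- (p2) $W_{\rho_{i,j}}(\min Q)$ contains at least $n_{i,j}$ vertices $y\ge\theta$.

There is no $(D,j)$-pair with $j\ge1$, because $n_{D,j}\ge g^D>k$ and $\rho_{D,j}\le r$.

**Lemma 4.1.** *If $i<D$ and $(\theta,Q)$ is an $(i,j)$-pair, then $\psi$ uses at least $1+j(p-1)$ colors on $Q$.*

*Proof.* We proceed by induction on $D-i+j$. The case $j=0$ is clear, so let $j\ge1$. If a subpath of $Q$ belongs to an $(i+1,j)$-pair, then $i+1<D$ and the induction hypothesis finishes the proof. Hence, we assume that
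$$\text{no subpath of } Q\text{, including } Q\text{ itself, belongs to an }(i+1,j)\text{-pair.}\tag{6}$$

Let $\lambda=L_{i,j}/b=L_{i+1,j}=L_{i,j-1}$ and $\rho=\rho_{i,j}+R$. Let $y_1<\dots<y_{n_{i,j}}$ be vertices given by (p2). They lie in $[\theta,\min Q]$. By (5), they belong to $W_\rho(x)$ for every $x\in V(Q)$. For $0\le c\le p$, let
$$\theta_c=y_{1+c(g^i-1)}.$$
Then $\theta\le\theta_0\le\dots\le\theta_p\le\min Q$, and each closed interval $[\theta_{c-1},\theta_c]$ contains $g^i$ of the listed vertices.

A vertex $x$ of $Q$ is *good* if $\Theta_{i,j}(x)$ meets $[\theta_{c-1},\theta_c]$ for every $c\in[p]$.

**Claim 4.2.** *If $Q'$ is a subpath of $Q$ with $\operatorname{diam}_{\theta_p}(Q')\ge\lambda$, then $\min Q'$ is good.*

*Proof of the claim.* Let $x=\min Q'$. We count the vertices $y\ge\theta$ of $W_\rho(x)$.

Those with $y\le\min Q$ belong to $W_{\rho_{i+1,j}}(\min Q)$, by (5). The pair $(\theta,Q)$ satisfies (p1) for $(i+1,j)$, so by (6) there are fewer than $n_{i+1,j}$ of them.

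The pair $(\min Q,Q')$ also satisfies (p1) for $(i+1,j)$, as $\theta_p\le\min Q$. Since $\rho\le\rho_{i+1,j}$, it follows from (6) that fewer than $n_{i+1,j}$ vertices of $W_\rho(x)$ satisfy $y\ge\min Q$.

The total is at most $2n_{i+1,j}\le2Jpg^{i+1}$. Thus, in the decreasing list of $W_\rho(x)$, the vertices of $[\theta_{c-1},\theta_c]$ occupy at least $g^i$ consecutive positions among the first $2Jpg^{i+1}$. One of these positions is a multiple of $g^i$. $\lozenge$

For a subpath $Q'$ of $Q$, an index $0\le c\le p$, and $x\in V(Q')$, let
$$f^{Q'}_c(x)=\min\{d_{\theta_c}(x,u)\mid\theta_c\le u\le\min Q'\}.$$
This function is $1$-Lipschitz with respect to $d_{\theta_c}$, vanishes at $\min Q'$, and is nondecreasing in $c$.

**Claim 4.3.** *Let $Q'$ be a subpath of $Q$, let $c\in[p]$, and let $\delta\in\Delta_{i,j}$. Let $x,x'\in V(Q')$ be such that $x$ is good, $f^{Q'}_c(x)\le\delta$, and $\psi(x)=\psi(x')$. Then*
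$$f^{Q'}_{c-1}(x')\le\delta\qquad\text{and}\qquad d_{\theta_{c-1}}(x,x')\le2\delta.$$

*Proof of the claim.* Choose $\theta'\in\Theta_{i,j}(x)\cap[\theta_{c-1},\theta_c]$, and let $\pi=\min\{y\in W_\delta(x)\mid y\ge\theta'\}$. There is a path of length at most $\delta$ in $G_{\theta_c}$ from $x$ to a vertex $u\le\min Q'$. The smallest vertex of this path lies in $W_\delta(x)\cap[\theta',\min Q']$. Therefore,
$$\theta_{c-1}\le\pi\le\min Q'.$$

We have $\varphi(\pi)\in\Gamma_{i,j,\delta}(x)=\Gamma_{i,j,\delta}(x')$, so some $\pi'\in W_\delta(x')$ satisfies $\varphi(\pi')=\varphi(\pi)$. Concatenate shortest paths from $\pi$ to $x$ in $G_\pi$, from $x$ to $x'$ in $G_{\min Q'}$, and from $x'$ to $\pi'$ in $G_{\pi'}$. By compactness, the resulting walk has length at most $2\delta+R\le3R\le r$. Its smallest vertex is $\pi$ or $\pi'$. Since $\varphi$ is $r$-weak, $\pi=\pi'$.

Hence, both $x$ and $x'$ are within distance $\delta$ of $\pi$ in $G_{\theta_{c-1}}$, which gives both inequalities. $\lozenge$

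A sequence $Q_1,\dots,Q_n$ of subpaths of $Q$ is *separated* if

- (s1) $\operatorname{diam}_{\theta_p}(Q_\alpha)\ge\lambda$ for every $\alpha\in[n]$; and
- (s2) whenever $\alpha<\beta$, no good vertex of $Q_\alpha$ has the same color under $\psi$ as a vertex of $Q_\beta$.

**Claim 4.4.** *Let $0\le e\le h$. Every subpath $Q'$ of $Q$ with $\operatorname{diam}_{\theta_0}(Q')\ge(5a)^{e+1}\lambda$ contains a separated sequence of $a^e$ subpaths.*

*Proof of the claim.* We use induction on $e$. For $e=0$, take $Q'$ itself. Let $e\ge1$, $n=a^e$, and $\ell=(5a)^e\lambda$. We write $f_c$ for $f^{Q'}_c$.

First, suppose that $f_1$ exceeds $\ell$ somewhere on $Q'$. Then for each $c\in[p]$, the function $f_c$ takes all integer values from $0$ to $\ell$ on $Q'$. Note that $3n\lambda\le\ell$. For $\alpha\in[n]$, let $c_\alpha=n+1-\alpha$, and choose $x_\alpha\in V(Q')$ with $f_{c_\alpha}(x_\alpha)=3\alpha\lambda$. By Lemma 3.1, there is a subpath $Q_\alpha$ of $Q'$ that satisfies (s1) and lies within $d_{\theta_p}$-distance $\lambda$ of $x_\alpha$.

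Let $\alpha<\beta$, $x\in V(Q_\alpha)$, and $x'\in V(Q_\beta)$. Put $\delta=(3\alpha+1)\lambda\in\Delta_{i,j}$. Then
$$f_{c_\alpha}(x)\le\delta\qquad\text{and}\qquad f_{c_\alpha-1}(x')\ge f_{c_\beta}(x')\ge(3\beta-1)\lambda>\delta.$$
Thus, Claim 4.3 gives (s2).

Next, suppose that $f_1\le\ell$ on all of $Q'$. Since $\operatorname{diam}_{\theta_0}(Q')\ge5a\ell$, there are vertices $z_0,\dots,z_{a-1}$ of $Q'$ with $d_{\theta_0}(z_0,z_\alpha)=5\alpha\ell$ for all $\alpha$. By Lemma 3.1, there are subpaths $Q^{(\alpha)}$ of $Q'$ such that $\operatorname{diam}_{\theta_0}(Q^{(\alpha)})\ge\ell$ and $Q^{(\alpha)}$ lies within $d_{\theta_0}$-distance $\ell$ of $z_\alpha$.

Vertices of two different such subpaths are at $d_{\theta_0}$-distance at least $3\ell$. By Claim 4.3 with $c=1$ and $\delta=\ell$, they have different colors if at least one of them is good. By induction, each $Q^{(\alpha)}$ contains a separated sequence of $a^{e-1}$ subpaths. The concatenation of these $a$ sequences is separated. $\lozenge$

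We have $\operatorname{diam}_{\theta_0}(Q)\ge\operatorname{diam}_\theta(Q)\ge b\lambda$. Hence, Claim 4.4 with $e=h$ gives a separated sequence $Q_1,\dots,Q_p$. By Claim 4.2, the vertices $\min Q_1,\dots,\min Q_{p-1}$ are good. By (s2), they have $p-1$ distinct colors, none of which appears on $Q_p$.

Finally, $(\theta_p,Q_p)$ is an $(i,j-1)$-pair. Indeed, (p1) follows from (s1). For (p2), exactly $n_{i,j}-p(g^i-1)=n_{i,j-1}$ of the listed vertices are at least $\theta_p$. They all lie in $W_\rho(\min Q_p)$, and $\rho\le\rho_{i,j-1}$.

By induction, $\psi$ uses at least $1+(j-1)(p-1)$ colors on $Q_p$. Therefore, it uses at least $1+j(p-1)$ colors on $Q$. $\square$

### 4.3. Proof of Theorem 2.1

By (4), it suffices to show that $\psi$ is $q$-centered. Let $H$ be a connected subgraph of $G$ and let $v=\min H$. If $d_v(x,v)<R$ for all $x\in V(H)$, then $\varphi(x)\ne\varphi(v)$ for every other vertex $x$ of $H$. In this case, the color $\psi(v)$ is unique in $H$.

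Otherwise, $H$ contains a path $P$ with $\operatorname{diam}_{\min P}(P)\ge R$. Choose such a path with the fewest vertices. Every proper subpath $Q$ satisfies $\operatorname{diam}_{\min Q}(Q)\le R-1$. Applying this to $P$ minus an endpoint other than $\min P$, we get $\operatorname{diam}_{\min P}(P)\le R$. Hence, $P$ is compact.

Since $L_{0,J}=R$ and $n_{0,J}=1$, the pair $(\min P,P)$ is a $(0,J)$-pair. By Lemma 4.1, $\psi$ uses at least $1+J(p-1)>q$ colors on $H$. $\square$

## 5. Lower bounds

Our graphs are built from schemes, which specify the places where paths will later be inserted. Throughout this section, $m\ge2$ is an even integer, and $K,D,n$ are positive integers with $n\ge2$.

### 5.1. The construction

A *scheme* $\mathcal S$ consists of a finite linearly ordered set $V(\mathcal S)$ of vertices and a finite nonempty indexed family of *slots*. Each slot $e$ has two disjoint nonempty *sides* $A_e,B_e\subseteq V(\mathcal S)$.

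We define the *refinement* $\mathcal S'$ of $\mathcal S$. A *cell* is a pair $(e,i)$, where $e$ is a slot of $\mathcal S$ and $i\in[m]$. Let $\Sigma$ be the set of cells. For every word $u$ over $\Sigma$ of length less than $K$, the vertex set of $\mathcal S'$ contains a *block* $u$. It consists of

- a copy $V_u$ of $V(\mathcal S)$; and
- new vertices $z_{u,e,1},\dots,z_{u,e,m-1}$ for every slot $e$, called *junctions*.

We order the blocks by nondecreasing length of their words. Inside block $u$, the set $V_u$ comes first, in its original order, and the junctions follow.

Let $Z_{u,e,0}$ and $Z_{u,e,m}$ be the copies of $A_e$ and $B_e$ in $V_u$, and let $Z_{u,e,i}=\{z_{u,e,i}\}$ for $i\in[m-1]$. A vertex is *odd* if it is a junction $z_{u,e,i}$ with $i$ odd, and it is *even* otherwise. Since $m$ is even, all vertices of $Z_{u,e,i}$ have the parity of $i$.

The slots of $\mathcal S'$ are indexed by $\Sigma^K$. For $w=(e_1,i_1)\cdots(e_K,i_K)$, let $u_j$ be the prefix of $w$ of length $j-1$. The two sides of the slot $w$ are the even vertices and the odd vertices of
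$$\bigcup_{j\in[K]}\big(Z_{u_j,e_j,i_j-1}\cup Z_{u_j,e_j,i_j}\big).$$

Let $\mathcal S_0$ be the scheme on $[n]$ with one slot $(\{x\},\{y\})$ for each pair $x<y$. For $d\in[D]$, let $\mathcal S_d$ be the refinement of $\mathcal S_{d-1}$.

The graph $G=G(n,m,K,D)$ is obtained from the edgeless graph on $V(\mathcal S_D)$ as follows. For every slot $e$ of $\mathcal S_D$, add a new path $P_e$ on $m-1$ vertices. Join its first vertex to all of $A_e$ and its last vertex to all of $B_e$.

### 5.2. Weak coloring numbers

A *walk* in a scheme is a sequence of vertices in which each step is assigned a slot $e$ such that $A_e\cup B_e$ contains both ends of the step. A step is *crossing* if its ends lie in different sides of its slot.

Let $\ell$ be a positive integer or $\infty$. We say that $x$ *$\ell$-reaches* $y$ if some walk from $x$ to $y$ has fewer than $\ell$ crossing steps and no vertex smaller than $y$. Let $\omega(\mathcal S,\ell)$ be the maximum number of vertices $\ell$-reached by one vertex. Clearly, $\omega(\mathcal S_0,1)=1$ and $\omega(\mathcal S_0,\infty)\le n$.

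**Lemma 5.1.** *If $\mathcal S'$ is the refinement of $\mathcal S$, then $\omega(\mathcal S',m\ell)\le2mK\cdot\omega(\mathcal S,\ell)$.*

*Proof.* Fix a vertex $x$ of $\mathcal S'$. Let $Q$ be a walk witnessing that $x$ $m\ell$-reaches a vertex $y$, and let $u$ be the block of $y$.

A slot $w$ meets only the blocks that are prefixes of $w$. The walk $Q$ avoids all blocks that are proper prefixes of $u$. Following $Q$ backwards from $y$, we see that $u$ is a prefix of the block of every vertex of $Q$ and of the slot of every step of $Q$. In particular, $u$ is a prefix of the block of $x$, so there are at most $K$ choices for $u$. We fix $u$ and count the choices for $y$.

The *cell of a step* is the letter following $u$ in the slot of that step. We use three facts.

- If a step has cell $(e,i)$, then its ends in block $u$ lie in $Z_{u,e,i-1}\cup Z_{u,e,i}$.
- The steps at a vertex outside block $u$ have the same cell, which is determined by that vertex.
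- The steps at a junction $z_{u,e,i}$ have cell $(e,i)$ or $(e,i+1)$.

Consequently, on a subwalk with no internal vertex in $V_u$, all cells involve the same slot of $\mathcal S$. If $x\notin V_u$, then for the initial such subwalk this slot is determined by $x$, and we call it $e_x$.

If $y$ is a junction, then $Q$ avoids $V_u$. So $y$ is one of the $m-1$ junctions of $e_x$ in block $u$.

Now suppose that $y\in V_u$. Two consecutive visits of $Q$ to $V_u$ lie in $Z_{u,e,0}\cup Z_{u,e,m}$ for some slot $e$. Thus, the visits to $V_u$ form a walk $Q^*$ in $\mathcal S$ with no vertex smaller than $y$.

Consider a crossing step of $Q^*$. The corresponding subwalk of $Q$ runs between $Z_{u,e,0}$ and $Z_{u,e,m}$. Between its consecutive visits to block $u$, the index $i$ of the visited set $Z_{u,e,i}$ changes by at most one. Each change of index changes the parity of the vertex, and so requires a crossing step of $Q$. Hence, this subwalk has at least $m$ crossing steps. It follows that $Q^*$ has fewer than $\ell$ crossing steps.

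The walk $Q^*$ starts at $x$ or in a side of $e_x$. In the latter case, prepend a non-crossing step from the largest vertex of that side. This leaves at most $2\omega(\mathcal S,\ell)$ choices for $y\in V_u$.

Altogether, $\omega(\mathcal S',m\ell)\le K\big(m-1+2\omega(\mathcal S,\ell)\big)\le2mK\cdot\omega(\mathcal S,\ell)$. $\square$

**Lemma 5.2.** *Let $G=G(n,m,K,D)$. Then $\operatorname{wcol}_r(G)\le2m(2mK)^D$ for every $r<m^{D+1}$, and $\operatorname{wcol}_r(G)\le2mn(2mK)^D$ for every $r$.*

*Proof.* Order $V(G)$ by placing $V(\mathcal S_D)$ first, in its own order. A path of $G$ between two vertices of $\mathcal S_D$ defines a walk in $\mathcal S_D$, and every crossing step accounts for $m$ edges.

Let $\ell=m^D$ if $r<m^{D+1}$, and let $\ell=\infty$ otherwise. A vertex of $\mathcal S_D$ weakly $r$-reaches at most $\omega(\mathcal S_D,\ell)$ vertices. A vertex of $P_e$ weakly $r$-reaches at most $m-1$ vertices outside $\mathcal S_D$, all in $P_e$. Every other vertex that it weakly $r$-reaches is $\ell$-reached by $\max A_e$ or by $\max B_e$. Therefore,
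$$\operatorname{wcol}_r(G)\le m-1+2\omega(\mathcal S_D,\ell)\le2m\cdot\omega(\mathcal S_D,\ell).$$
Both bounds follow by applying Lemma 5.1 $D$ times. $\square$

### 5.3. Colorings

A *realization* of a scheme $\mathcal S$ in a graph $G$ identifies $V(\mathcal S)$ with a subset of $V(G)$ and assigns pairwise disjoint paths $P_e$ of $G-V(\mathcal S)$ to the slots. One end of $P_e$ must be adjacent to all of $A_e$, and the other end to all of $B_e$. Note that a realization of $\mathcal S_0$ yields a subdivision of $K_n$.

For a positive integer $s$, let $G^{(s)}$ be obtained from $G$ by replacing every edge with a path of length $s$. Theorem 2.2 only needs $G^{(1)}=G$. Given a coloring of $G^{(s)}$, the *palette* of a path of $G$ is the set of colors on the corresponding path of $G^{(s)}$.

**Lemma 5.3.** *Let $s,N$ be positive integers, let $c=(D+1)(m-1)(2s-1)$, and suppose that $K\ge mc\ln(N+1)$. Let $G=G(n,m,K,D)$. For every coloring of $G^{(s)}$ with at most $N$ colors, $\mathcal S_0$ has a realization in $G$ in which all palettes have size at most $c$.*

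*Proof.* Let $\gamma=(m-1)(2s-1)$. We show by downward induction on $d$ that $\mathcal S_d$ has a realization with palettes of size at most $(D+1-d)\gamma$. For $d=D$, the paths in the definition of $G$ form such a realization.

Let $d\ge1$ and consider such a realization of $\mathcal S_d$. Let $\Sigma$ be the set of cells of $\mathcal S_{d-1}$. For $w\in\Sigma^K$, let $f(w)$ be the palette of $P_w$. The function $f$ takes at most $(N+1)^c$ values. Let $u$ be a word given by Lemma 3.3. We realize $\mathcal S_{d-1}$ on the vertex set $V_u$.

Let $e$ be a slot of $\mathcal S_{d-1}$. By the choice of $u$, there are words $w_1,\dots,w_m\in\Sigma^K$ such that $w_i$ has prefix $u(e,i)$ and $f(w_1)=\dots=f(w_m)$. One end of $P_{w_i}$ is adjacent to all of $Z_{u,e,i-1}$, and the other end to all of $Z_{u,e,i}$. Orienting these paths suitably, we obtain the path
$$P_{w_1},\ z_{u,e,1},\ P_{w_2},\ z_{u,e,2},\ \dots,\ z_{u,e,m-1},\ P_{w_m},$$
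which we assign to $e$.

Its palette consists of $f(w_1)$ and the colors coming from $m-1$ junctions and $2(m-1)$ connecting edges. Thus, it has at most $|f(w_1)|+\gamma$ elements. The paths assigned to distinct slots are disjoint, as they use distinct words and distinct junctions. They also avoid $V_u$. This completes the induction. $\square$

### 5.4. Proofs of Theorems 2.2 and 1.4

*Proof of Theorem 2.2.* Let $K=\lceil mq\ln(N+1)\rceil$. By Ramsey's theorem, there is an integer $n\ge2$ with the following property. Whenever the vertices of $K_n$ are colored with $N$ colors and its edges with $(N+1)^q$ colors, some copy of $K_t$ has all vertices of one color and all edges of one color. Let $G=G(n,m,K,D)$.

We have $m\le q$ and $K\le2mq\ln(N+1)$. By Lemma 5.2, for every $r<m^{D+1}$,
$$\operatorname{wcol}_r(G)\le2q\big(4q^3\ln(N+1)\big)^D\le\big(8q^4\ln(N+1)\big)^D.$$

Now color $G$ with at most $N$ colors. By Lemma 5.3 with $s=1$, the graph $G$ contains a subdivision of $K_n$ in which the interior of each path uses at most $(D+1)(m-1)\le q-1$ colors. Label each edge of $K_n$ by this set of colors. The choice of $n$ gives a subdivision of $K_t$ whose branch vertices have one color and whose paths all have the same set of interior colors. It receives at most $q$ colors. $\square$

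*Proof of Theorem 1.4.* For every sufficiently large integer $D$, let
$$s=D^2,\qquad K=2^D,\qquad n=2^{2^D},\qquad N=\big\lfloor2^{2^{D/2}}\big\rfloor,$$
and let $G=G(n,2,K,D)$. The class $\mathcal C$ consists of the resulting graphs $G^{(s)}$.

Order the subdividing vertices after the vertices of $G$. This gives
$$\operatorname{wcol}_r(G^{(s)})\le2r+1+2\operatorname{wcol}_{\lfloor r/s\rfloor}(G).$$
For $r<s$, the last term is $2$. For $s\le r<s2^{D+1}$, Lemma 5.2 bounds it by $8(4K)^D=2^{D^2+2D+3}=2^{O(r)}$. For $r\ge s2^{D+1}$, this bound is multiplied by $n\le2^r$. Thus, $\operatorname{wcol}_r(G^{(s)})\le2^{O(r)}$, uniformly in $D$.

Next, color $G^{(s)}$ with at most $N$ colors. Lemma 5.3 applies for large $D$. It yields a subdivision of $K_n$ in $G^{(s)}$ in which the interior of each path uses at most
$$(D+1)(2s-1)+2(s-1)<3D^3$$
colors. There are at most $M=(N+1)^{3D^3}$ possible sets of such colors. For large $D$, we have $n\ge N(2M+1)$, so some $2M+1$ branch vertices have the same color. Among the paths joining them, at least $\binom{2M+1}{2}/M=2M+1$ have the same set of interior colors.

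The union of these paths contains a cycle through at least three branch vertices. This cycle receives at most $3D^3$ colors, and none of them appears exactly once. Therefore, $\operatorname{cen}_q(G^{(s)})>N$ for every $q\ge3D^3$. Taking $D=\lfloor(q/3)^{1/3}\rfloor$ completes the proof. $\square$
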